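\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Visibility of purely unrectifiable sets]
{Visibility of purely unrectifiable sets from their own points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A75; Secondary 28A78, 28A80.}
\keywords{Purely unrectifiable set, radial projection, conical density, local field.}

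\begin{abstract}
Let $E\subset\R^n$ be purely $m$-unrectifiable with $\HH^m(E)<\infty$. A problem going back to Marstrand and Mattila asks whether, for almost every $a\in E$, almost every $(n-m)$-plane through $a$ meets $E$ only at $a$. We prove this when $n\ge m+2$ and no $(m+1)$-plane carries a positive part of $E$, and we reduce the general problem to $n=m+1$. For $n=m+1$ we show that almost no two points of $E$ see each other, so that on average a point sees at most half of $E$. In the plane over $\F_2((t))$ the answer is negative, even for Ahlfors regular sets, and the constant one half is optimal. The real case $n=m+1$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

The mass that a set places in thin cones governs how often the set is hit by planes. The best known instance is the projection theorem of Besicovitch \cite{Bes} and Federer \cite{Fed}, whose proof rests on conical density estimates. For such estimates for general measures, and their relation to porosity, see K\"aenm\"aki and Suomala \cite{KS}.

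Let $1\le m<n$ be integers. A set is \emph{purely $m$-unrectifiable} if it meets every $m$-dimensional $C^1$ submanifold in $\HH^m$ measure zero. The projection theorem \cite[Theorem 18.1]{Mat95} says that if $A\subset\R^n$ is $\HH^m$ measurable, purely $m$-unrectifiable and of $\sigma$-finite $\HH^m$ measure, then
\begin{equation}\label{BF}
\HH^m(P_{V^\perp}A)=0\quad\text{for $\gamma_{n,n-m}$-almost all }V\in G(n,n-m).
\end{equation}
Here $G(n,k)$ is the Grassmannian, $\gamma_{n,k}$ is its invariant probability measure, and $P_W$ is the orthogonal projection onto $W$. In other words, almost every affine $(n-m)$-plane misses $A$.

Much less is known when the planes must pass through a given point. By an \emph{irregular $m$-set} we mean a purely $m$-unrectifiable Borel set $E$ with $\HH^m(E)<\infty$. We say that $E$ is \emph{visible} from $a\in\R^n$, and write $a\in\Vis(E)$, if
\[
\gamma_{n,n-m}\bigl(\{V:(E\setminus\{a\})\cap(a+V)\ne\emptyset\}\bigr)>0 .
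\]
In 1954, Marstrand \cite{Mar} proved in the plane that $\Vis(E)$ has Hausdorff dimension at most one, and that dimension one can occur. Mattila \cite{Mat81} obtained the bound $m$ in $\R^n$. These results just fail to decide what happens at the points of $E$ itself, that is, whether
\begin{equation}\label{problem}
\HH^m\bigl(E\cap\Vis(E)\bigr)=0
\end{equation}
for every irregular $m$-set. In the plane, this is the second half of Problem 12 in \cite{Mat04}. The first half, which concerns sets that may have a rectifiable part, was answered in the negative by Cs\"ornyei and Preiss \cite{CP}. Simon and Solomyak \cite{SS} proved that irregular self-similar $1$-sets in the plane with the open set condition are invisible from every point, and Bond, \L aba and Zahl \cite{BLZ} gave quantitative versions. The recent work on quantitative forms of \eqref{BF}, such as \cite{Dab,MU}, does not decide \eqref{problem} for general sets.

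Our main result, Theorem \ref{thm:main}, describes $\Vis(E)$ whenever $n\ge m+2$. If no $(m+1)$-plane carries a positive part of $E$, then
\begin{equation}\label{answer}
\HH^m\bigl(\Vis(E)\bigr)=0
\end{equation}
and $\Vis(E)$ lies in countably many $m$-planes. In particular, \eqref{problem} holds. If some $(m+1)$-planes do carry mass, all further points of $\Vis(E)$ lie in those planes and are accounted for inside them. No density or regularity assumption is made. It follows that, for fixed $m$, the problem is the same for all $n>m$.

In \S\ref{sec:mutual} we turn to $n=m+1$. A point $x$ then sees a well defined part $E_x$ of $E$, which is described by the mass of thin cones with vertex $x$, and $x\in\Vis(E)$ exactly when $\HH^m(E_x)>0$. Theorem \ref{thm:mutual} states that almost no two points see each other. Hence
\begin{equation}\label{half}
\int_E\HH^m(E_x)\,d\HH^m(x)\le\tfrac12\,\HH^m(E)^2 .
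\end{equation}
Statement \eqref{problem} is \eqref{half} with $0$ in place of $\frac12$. We do not prove this, and so the original planar problem is not solved here.

There is an obstruction to going further. The proof of \eqref{half} also works in the plane over the local field $\F_2((t))$. In \S\ref{sec:field} we show that the constant $\frac12$ is optimal there, even for Ahlfors regular sets. Thus the analogue of \eqref{problem} is false over this field, and any improvement of \eqref{half} must use a property of $\R$ that $\F_2((t))$ lacks. Some remaining questions are collected in \S\ref{sec:op}.

The following notation is used throughout. The closed ball with centre $x$ and radius $r$ is $B(x,r)$. Planes are affine unless they belong to some $G(n,k)$. As in \cite{KS},
\[
X(x,V,\alpha)=\{y:\dist(y-x,V)<\alpha|y-x|\},\qquad
X(x,r,V,\alpha)=X(x,V,\alpha)\cap B(x,r).
\]
In \S\ref{sec:high} and \S\ref{sec:mutual}, $E$ is an irregular $m$-set and $\mu=\HH^m|_E$. The family of planes meeting a Borel set is a Suslin set, so it is measurable.

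\section{Visibility in higher codimension}\label{sec:high}

In this section $n\ge m+2$. The main theorem rests on three lemmas. The first is the usual uniqueness argument for tangent planes, applied one dimension above that of $E$.

\begin{lemma}\label{lem:tangent}
There are a Borel set $E'\subset E$ and a Borel map $T\colon E'\to G(n,m+1)$ with the following property. If $M$ is an $(m+1)$-dimensional $C^1$ submanifold, then $\mu$-almost every $y\in M$ belongs to $E'$ and satisfies $T_yM=T(y)$.
\end{lemma}

\begin{proof}
Since $\mu$ is finite, there are $(m+1)$-dimensional $C^1$ submanifolds $M_1,M_2,\dots$ for which $\mu(\bigcup_iM_i)$ is maximal. Put $E'=E\cap\bigcup_iM_i$ and $T(y)=T_yM_i$, where $i$ is the first index with $y\in M_i$. Maximality gives $\mu(M\setminus E')=0$.

Suppose that $y\in M\cap M_i$ and $T_yM\ne T_yM_i$. Near $y$ there is a $C^1$ function $\varphi$ which vanishes on $M_i$ and whose differential at $y$ does not vanish on $T_yM$. So near $y$ the set $M\cap M_i$ lies in the $m$-dimensional $C^1$ submanifold $M\cap\{\varphi=0\}$. Countably many such submanifolds cover all these points $y$, and each of them is $\mu$-null.
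\end{proof}

Call a plane $L$, possibly a single point, \emph{heavy} if the set
\[
Y_L=\{y\in E':L\subset y+T(y)\}
\]
has positive $\mu$ measure.

\begin{lemma}\label{lem:heavy}
Countably many heavy planes cover all heavy points.
\end{lemma}

\begin{proof}
Every heavy point lies in a heavy plane that is maximal with respect to inclusion. If $L\ne L'$ are maximal, their affine span $L''$ is not heavy, so $Y_L\cap Y_{L'}=Y_{L''}$ is $\mu$-null. A finite measure admits only countably many essentially disjoint sets of positive measure.
\end{proof}

The assumption $n\ge m+2$ is used in the next lemma.

\begin{lemma}\label{lem:cone}
Every point of $\Vis(E)$ is heavy.
\end{lemma}

\begin{proof}
After a translation, the point is the origin. For some coordinate $k$, the set $A=\{y\in E:y_k\ne0\}$ is met by a family of $V\in G(n,n-m)$ of positive measure. Let $H=\{y_k=1\}$, and define $p(y)=y/y_k\in H$ when $y_k\ne0$.

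The map $V\mapsto V\cap H$ is a diffeomorphism from an open subset of $G(n,n-m)$ of full measure onto the space of $(n-1-m)$-planes in $H$. Moreover, $V$ meets $A$ if and only if $V\cap H$ meets $p(A)$. Thus the $(n-1-m)$-planes in $H$ that meet $p(A)$ have positive measure.

The set $p(A)$ is Suslin, and it has $\sigma$-finite $\HH^m$ measure because $p$ is locally Lipschitz. Since $m<n-1$, we may apply \eqref{BF} in $H$. It yields an $m$-dimensional $C^1$ submanifold $N\subset H$ with $\HH^m(N\cap p(A))>0$.

As $p$ is a submersion, $M=p^{-1}(N)$ is an $(m+1)$-dimensional $C^1$ submanifold. We have $\mu(M)>0$, since $p(A\cap M)=N\cap p(A)$. Finally, $M$ is invariant under dilations, so $0\in y+T_yM$ for all $y\in M$. Lemma \ref{lem:tangent} gives $\mu(Y_{\{0\}})\ge\mu(M)>0$.
\end{proof}

Two distinct $(m+1)$-planes meet in a $\mu$-null set. Hence only countably many of them, possibly none, have positive $\mu$ measure. If $P$ is an $(m+1)$-plane and $A\subset P$, then $\Vis_P(A)\subset P$ denotes the set of points from which $A$ is visible along lines of $P$.

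\begin{theorem}\label{thm:main}
Let $n\ge m+2$, let $E\subset\R^n$ be an irregular $m$-set, and let $P_1,P_2,\dots$ be the $(m+1)$-planes with $\HH^m(E\cap P_i)>0$. Then
\[
\Vis(E)=Z\cup\bigcup_i\Vis_{P_i}(E\cap P_i),
\]
where $Z$ is contained in countably many $m$-planes and $\HH^m(Z)=0$.
\end{theorem}

\begin{proof}
The idea is that each viewpoint places a positive part of $E$ on a cone of dimension $m+1$. Pure unrectifiability forces these cones to be tangent wherever they overlap. So the viewpoints lie on common tangent planes, and such a plane has dimension at most $m$ unless it contains a positive part of $E$.

Put $E_0=E\setminus\bigcup_iP_i$ and $Z=\Vis(E_0)$. By countable subadditivity,
\[
\Vis(E)=Z\cup\bigcup_i\Vis(E\cap P_i).
\]
Apply the three lemmas to $E_0$. They show that $Z$ is covered by countably many heavy planes $L$, each of dimension at most $m+1$. If $\dim L=m+1$, then $y\in y+T(y)=L$ for all $y\in Y_L$. This gives $\HH^m(E_0\cap L)>0$, which contradicts the definition of $E_0$. Hence $Z$ lies in countably many $m$-planes.

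Let $L$ be an $m$-plane. For almost every $V\in G(n,n-m)$, the map $P_{V^\perp}$ is injective on $L$ and $\HH^m(P_{V^\perp}E)=0$. For such $V$, the plane $a+V$ misses $E$ for $\HH^m$-almost all $a\in L$. Fubini's theorem gives $\HH^m(L\cap\Vis(E))=0$. Therefore $\HH^m(Z)=0$.

It remains to identify $\Vis(E\cap P_i)$. For the set $E\cap P_i$, Lemma \ref{lem:tangent} with $M=P_i$ shows that $y+T(y)=P_i$ almost everywhere. Thus $\Vis(E\cap P_i)\subset P_i$ by Lemma \ref{lem:cone}. If $a\in P_i$, then $(a+V)\cap P_i$ is a line through $a$ for almost all $V$. By rotation invariance, this line is uniformly distributed. Hence $\Vis(E\cap P_i)=\Vis_{P_i}(E\cap P_i)$.
\end{proof}

We record what this says about the visibility problem.

\begin{corollary}\label{cor:answer}
Let $n\ge m+2$.
\begin{enumerate}
\item If an irregular $m$-set $E\subset\R^n$ meets every $(m+1)$-plane in $\HH^m$ measure zero, then \eqref{answer} holds. In particular, for $\HH^m$-almost every $a\in E$, almost every $(n-m)$-plane through $a$ meets $E$ only at $a$.
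\item Statement \eqref{problem} holds for all irregular $m$-sets in $\R^n$ if and only if it holds for all irregular $m$-sets in $\R^{m+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $\Vis(E)=Z$. For (2), the theorem gives
\[
\mu(\Vis(E))\le\sum_i\HH^m\bigl(E\cap P_i\cap\Vis_{P_i}(E\cap P_i)\bigr),
\]
which proves one direction. Conversely, a counterexample in $\R^{m+1}$ remains one in $\R^n$, by the last paragraph of the proof of the theorem.
\end{proof}

An irregular $m$-set has positive upper density in cones around $(n-m)$-planes, see \cite[\S15]{Mat95}. If the same is true in one dimension less, there are no exceptional points at all.

\begin{corollary}\label{cor:every}
If $\mu$ vanishes on all $(m+1)$-dimensional $C^1$ submanifolds, then $\Vis(E)=\emptyset$. This is the case if, for $\mu$-almost every $x$,
\[
\limsup_{r\downarrow0}\frac{\mu\bigl(X(x,r,V,\frac12)\bigr)}{(2r)^m}>0
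\quad\text{for all }V\in G(n,n-m-1).
\]
\end{corollary}

\begin{proof}
Under the first hypothesis $\mu(E')=0$, so no point is heavy. For the second claim, let $M$ be such a submanifold. By \cite[Theorem 6.2]{Mat95}, $\mu(B(x,r)\setminus M)/r^m\to0$ for $\mu$-almost all $x\in M$. The cone $X(x,r,(T_xM)^\perp,\frac12)$ misses $M$ when $r$ is small. Hence the density condition forces $\mu(M)=0$.
\end{proof}

\section{Mutual visibility and conical densities}\label{sec:mutual}

Now let $n=m+1$. For $y\ne x$, let $\pi_x(y)\in G(n,1)$ be the line spanned by $y-x$, and put
\[
D(x,y)=\sup_{0<\alpha<1}\alpha^{-m}\mu\bigl(X(x,\pi_x(y),\alpha)\bigr).
\]
This is a Borel function. We say that $x$ \emph{sees} $y$ if $D(x,y)<\infty$, and we let $E_x$ be the set of $y\in E\setminus\{x\}$ seen by $x$.

The cone $X(x,L,\alpha)$ is the preimage under $\pi_x$ of a ball in the $m$-dimensional manifold $G(n,1)$. The differentiation theorem for measures \cite[Theorem 2.12]{Mat95} therefore gives
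\[
(\pi_x)_\sharp(\mu|_{E_x})\ll\gamma_{n,1},\qquad
\gamma_{n,1}\bigl(\pi_x(E\setminus(E_x\cup\{x\}))\bigr)=0 .
\]
Since $\pi_x$ is locally Lipschitz, it follows that $x\in\Vis(E)$ if and only if $\mu(E_x)>0$.

\begin{theorem}\label{thm:mutual}
Let $E\subset\R^{m+1}$ be an irregular $m$-set. For $\mu\times\mu$-almost every pair $(x,y)$,
\[
\max\{D(x,y),D(y,x)\}=\infty .
\]
\end{theorem}

\begin{proof}
We use the principle that a measure which decomposes along two transversal families is absolutely continuous, compare \cite{ACP,DPR}. In our case the families consist of planes in the space of lines, and a count of tubes suffices.

Suppose that both quantities are at most $\lambda$ on a Borel set $G$ with $(\mu\times\mu)(G)>0$. After shrinking $G$ and applying a similarity, we may assume that $G\subset B_0\times B_1$, where $B_0=B(0,\frac1{10})$ and $B_1=B(e_n,\frac1{10})$. Parametrize a non-horizontal line by its intersections with $\{x_n=0\}$ and $\{x_n=1\}$. This gives a point of $\R^{2m}$. Let $\ell(x,y)$ be the parameter of the line through $x$ and $y$, and let $\nu=\ell_\sharp((\mu\times\mu)|_G)$.

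Let $Q$ run over the dyadic cubes of small side length $r$ that meet $\ell(B_0\times B_1)$. Let $T_Q$ be the union of the lines in $Q$. For fixed $x$, the set
\[
\{y:(x,y)\in G,\ \ell(x,y)\in Q\}
\]
is empty unless $x\in T_Q$. If it contains a point $y_0$, it lies in $X(x,\pi_x(y_0),Cr)$, so its measure is at most $\lambda(Cr)^m$. Here $C$ denotes constants depending only on $m$. The same argument applies with $x$ and $y$ exchanged. Hence
\[
\nu(Q)\le C\lambda r^m\mu(T_Q\cap B_i),\qquad i=0,1 .
\]
If $x\in T_Q\cap B_0$ and $y\in T_Q\cap B_1$, then $\dist(\ell(x,y),Q)\le Cr$. So a given pair is counted for at most $C$ cubes, and
\[
\sum_Q\frac{\nu(Q)^2}{r^{2m}}
\le C\lambda^2\sum_Q\mu(T_Q\cap B_0)\,\mu(T_Q\cap B_1)
\le C\lambda^2\mu(E)^2 .
\]
Thus the dyadic averages of $\nu$ are bounded in $L^2(\R^{2m})$, and $\nu$ is absolutely continuous. But $\nu\ne0$ is carried by the lines that meet $E$, and these form a null set by \eqref{BF}. This is a contradiction.
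\end{proof}

\begin{corollary}\label{cor:half}
Inequality \eqref{half} holds, and for every $\tau\ge0$,
\[
\mu\bigl(\{x:\mu(E\setminus E_x)\le\tau\}\bigr)\le2\tau .
\]
In particular, for $\mu$-almost every $x$, the measure $(\pi_x)_\sharp\mu$ is not absolutely continuous.
\end{corollary}

\begin{proof}
Let $A\subset E$ be a Borel set. The set of pairs in $A\times A$ for which $x$ sees $y$ is essentially disjoint from its reflection in the diagonal. Therefore
\[
\int_A\mu(A\cap E_x)\,d\mu(x)\le\tfrac12\mu(A)^2 .
\]
The choice $A=E$ gives \eqref{half}. If $A=\{x\in E:\mu(E\setminus E_x)\le\tau\}$, the integral is at least $\mu(A)(\mu(A)-\tau)$, so $\mu(A)\le 2\tau$. The last claim is the case $\tau=0$.
\end{proof}

\section{A counterexample in positive characteristic}\label{sec:field}

Let $K=\F_2((t))$ with $|t|=\frac12$, and let $\OO=\{x:|x|\le1\}$. All radii in this section are powers of two. The Haar measure $\LL$ with $\LL(\OO)=1$ gives measure $r$ to a ball of radius $r$, and it equals $\HH^1$.

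Let $\chi(x)=(-1)^{x_{-1}}$, where $x_{-1}$ is the coefficient of $t^{-1}$ in $x$. This additive character equals $1$ on $\OO$ and $-1$ on $\{|x|=2\}$. On a ball of radius $r$, the function $x\mapsto\chi(\xi x)$ is constant if $|\xi|r\le1$. Otherwise it takes each of its values on half of the ball.

We give $K^2$ the maximum norm. The non-horizontal lines are the sets
\[
\{(a+\theta s,s):s\in K\}.
\]
We call $\theta$ the slope and measure lines by $\LL\times\LL$ in $(a,\theta)$. Now $\pi_z(y)$ denotes the slope of the line through $z$ and $y$. In $\R^2$, a Borel set of finite length is purely $1$-unrectifiable exactly when almost every line misses it. We take the latter property as the meaning of irregularity in $K^2$.

The construction needs one arithmetic lemma.

\begin{lemma}\label{lem:sums}
Let $N\ge1$ and $\eps>0$. There are $N'>N$, elements $\beta_k\in t^{-k}\OO$ for $N<k\le N'$, and a set $U\subset\OO$ with $\LL(U)\le\eps$, such that the following holds. For each $x\in\OO\setminus U$, some sum $(\eta,\beta)$ of a nonempty subfamily of the pairs $(t^{-k},\beta_k)$ satisfies
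\begin{equation}\label{res}
\beta+x\eta\in\OO .
\end{equation}
Here $2^N<|\eta|\le2^{N'}$. The set $U$ is a union of balls of radius $2^{-N'}$, and the same sum works throughout each such ball outside $U$.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of $x\in\OO$ for which no nonempty sum of pairs with indices at most $k$ satisfies \eqref{res}. Thus $U_N=\OO$.

Suppose the pairs with indices below $k$ have been chosen, and let $x\in U_{k-1}$. Their $2^{k-1-N}$ sums, the empty one included, give distinct values of $\beta+x\eta$ in $t^{-k}\OO/\OO$. Indeed, if two gave the same value, their symmetric difference would satisfy \eqref{res}.

Choose $\beta_k\in t^{-k}\OO$ uniformly at random. The quotient $t^{-k}\OO/\OO$ has $2^k$ elements. So $\beta_k+xt^{-k}$ equals one of the above values with probability $2^{-N-1}$, and in that case $x\notin U_k$. Hence some choice gives
\[
\LL(U_k)\le(1-2^{-N-1})\LL(U_{k-1}).
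\]
Take $U=U_{N'}$ with $N'$ large. The last assertion holds because \eqref{res} depends only on $x$ modulo $t^{N'}\OO$.
\end{proof}

\begin{theorem}\label{thm:field}
For every $M\ge2$ there are disjoint compact Ahlfors $1$-regular sets $E_1,\dots,E_M\subset K^2$ with $\HH^1(E_j)=1$ such that:
\begin{enumerate}
\item almost every line misses $E=E_1\cup\dots\cup E_M$;
\item if $i<j$ and $z\in E_j$, then $\pi_z$ maps $\HH^1|_{E_i}$ to a constant multiple of the restriction of $\LL$ to a ball.
\end{enumerate}
\end{theorem}

\begin{proof}
Each set is a limit of finite unions of horizontal segments. We repeatedly cut a segment into dashes and lift half of them slightly. This destroys a fixed proportion of the lines that meet the segment, but it is harmless for slopes in the kernel of a certain character. Before each cut, we move the viewers so that only such slopes occur. Shifted segments of this kind resemble the cranks in \cite{JM}, and the use of arithmetic structure for the viewers is in the spirit of \cite{KM}.

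\smallskip
\emph{Configurations.}
Put $I_j=t^{-j}+\OO$, $J_j=t^{-2j}+\OO$ and $Q_j=I_j\times J_j$. If $i<j$, $(x,s)\in Q_i$ and $(u,v)\in Q_j$, then
\begin{equation}\label{geom}
|u-x|=2^j,\qquad|v-s|=2^{2j}.
\end{equation}
So every line joining $Q_i$ to $Q_j$ has $|\theta|=2^{-j}$.

A \emph{configuration} consists of locally constant functions $f_j\colon I_j\to J_j$, $1\le j\le M$, with graphs $\Gamma_j$. It is \emph{admissible} if, for $i<j$, every line that meets both $Q_i$ and $\Gamma_j$ meets $\Gamma_i$ exactly once. Constant functions form an admissible configuration, and we start from one.

We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose the functions of an admissible configuration are constant on balls of radius $\delta\le1$, and $i<j$. Then every line that meets $Q_i$ and the closed $\delta$-neighbourhood of $\Gamma_j$ meets $\Gamma_i$ exactly once.
\end{itemize}
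Indeed, a horizontal translation by at most $\delta$ takes such a line to one that meets $\Gamma_j$. This translation preserves $Q_i$ and $\Gamma_i$.

The construction proceeds in steps $n=1,2,\dots$. Let $f_j^n$ and $\Gamma_j^n$ be the functions and graphs at the start of step $n$. With $\delta_0=1$, we choose $\delta_n$ so small that
\begin{equation}\label{scales}
2^n\delta_n\le\delta_{n-1}
\quad\text{and all $f_j^n$ are constant on balls of radius }2^n\delta_n .
\end{equation}
Step $n$ will change every function by at most $\delta_n$.

The steps are grouped into rounds. Each round has an index $i$, and the indices run cyclically through $1,\dots,M$. If a round begins with step $n$, we split $I_i$ into balls of radius $2^n\delta_n$. We then devote one step to each of these balls, in turn.

\smallskip
\emph{One step.}
Let step $n$ be devoted to the ball $B\subset I_i$, on which $f_i^n$ has the constant value $s_0$. Translate the first coordinate so that $I_i=\OO$. Then $|u|=2^j$ for $u\in I_j$, $j>i$. Define $N$ by $2^{3M-N}=\delta_n$, and apply Lemma \ref{lem:sums} with $\eps=2^{-n}$.

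We first move the graphs with $j>i$. For $(u,v)\in Q_j$ and $N<k\le N'$, put
\[
\psi_k(u,v)=\chi\Bigl(\frac{t^{-k}u+\beta_k}{v-s_0}\Bigr).
\]
The numerator has absolute value $2^{k+j}$ and the denominator $2^{2j}$. So changes $\Delta u$ and $\Delta v$ alter the fraction by $2^{k-2j}|\Delta u|$ and $2^{k-3j}|\Delta v|$, respectively, in absolute value. It follows that $\psi_k$ is unaffected when $|\Delta u|\le2^{2j-k}$ and $|\Delta v|\le2^{3j-k}$. It changes sign when $\Delta u=0$ and $|\Delta v|=2^{3j-k+1}$.

Given $u\in I_j$, start from $v=f_j^n(u)$. For $k=N+1,\dots,N'$, in this order, add $t^{k-3j-1}$ to $v$ if $\psi_k(u,v)=-1$. Later additions do not affect $\psi_k$. Call the final value $f_j^{n+1}(u)$. Then
\begin{equation}\label{psi}
\psi_k=1\ \text{ on }\Gamma_j^{n+1}\qquad(j>i,\ N<k\le N').
\end{equation}
The increment $g=f_j^{n+1}-f_j^n$ is locally constant, and $|g|\le2^{3j-N}\le\delta_n$. Suppose $u,u'$ lie in one ball of radius $2^n\delta_n$ and $|u-u'|=2^{2j-k}$. Then they receive the same additions up to index $k$, so $|g(u)-g(u')|\le2^{3j-k}$. Hence $g$ is $2^j$-Lipschitz on each of these balls.

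Let $v$ be the value of $f_j^n$ on such a ball. The intersections of a line $(a,\theta)$ with the new graph over the ball are the fixed points of
\[
u\mapsto a+\theta\bigl(v+g(u)\bigr).
\]
If $|\theta|<2^{-j}$, this map is a contraction with values in $B(a+\theta v,\delta_n)$. It has one fixed point if $a+\theta v$ lies in the ball, and none otherwise. Consequently,
\begin{equation}\label{same}
\#(\ell\cap\Gamma_j^{n+1})=\#(\ell\cap\Gamma_j^n)
\quad\text{for lines $\ell$ with }|\theta|<2^{-j}.
\end{equation}

Next we cut the segment over $B$. Let $\rho=2^{-N'}$ and fix $h\in K$ with $|h|=2^{-n}\rho$. Split $B$ into balls $B'$ of radius $\rho$. For each $B'$ outside $U$, take its sum $(\eta,\beta)$ from Lemma \ref{lem:sums}, and add $h$ to $f_i^n$ on
\[
\{x\in B':\chi(\eta x/h)=-1\}.
\]
This defines $f_i^{n+1}$. The functions with index below $i$ are left unchanged.

Consider a line with $|\theta|\le2^n$, and let $(x_0,s_0)$ be its point at height $s_0$. At height $s_0+h$ its first coordinate is $x_0+\theta h$, which lies in the same ball of radius $\rho$ as $x_0$. So its number of intersections with the $i$th graph can change only if $x_0$ lies in one of the modified balls $B'$. In that case it met the old graph over $B'$ once, and it meets the new one in
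\[
\mathbf 1\{\chi(\eta x_0/h)=1\}+\mathbf 1\{\chi(\eta x_0/h)\chi(\eta\theta)=-1\}
\]
points. Thus, for $x_0\in B\setminus U$,
\begin{equation}\label{change}
\text{the number of intersections changes if and only if }\chi(\eta\theta)=-1 .
\end{equation}

We check that the new configuration is admissible. Let $i'<j$, and let a line meet $Q_{i'}$ and pass through $(u,v)\in\Gamma_j^{n+1}$. By $(*)$, it meets $\Gamma_{i'}^n$ exactly once. If $i'<i$, this graph is unchanged. If $i'>i$, we apply \eqref{same}, since $|\theta|=2^{-j}<2^{-i'}$. Finally, suppose $i'=i$ and $x_0\in B\setminus U$. Then $\theta=(u-x_0)/(v-s_0)$, and so
\[
\eta\theta=\frac{\eta u+\beta}{v-s_0}-\frac{\beta+x_0\eta}{v-s_0}.
\]
The last term lies in $\OO$ by \eqref{res}. The value of $\chi$ at the first term is a product of some of the $\psi_k(u,v)$, and it equals $1$ by \eqref{psi}. By \eqref{change}, the line meets $\Gamma_i^{n+1}$ exactly once.

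\smallskip
\emph{The limit.}
The functions $f_j^n$ converge uniformly to a continuous function $f_j$, and $|f_j-f_j^n|\le\delta_n$. Let $E_j$ be the graph of $f_j$. Over each ball of radius $\delta_n$, this graph has diameter $\delta_n$. The first coordinate is a $1$-Lipschitz map. Hence $\HH^1|_{E_j}$ is the lift of $\LL|_{I_j}$, and $\HH^1(E_j)=1$.

Let $\delta_{n+1}\le r<\delta_n$ with $n\ge1$, and put $g=f_j^{n+1}-f_j^n$. The ball of radius $r$ about $(x,f_j(x))$ has measure
\[
\LL\bigl(\{x'\in B(x,r):|g(x')-g(x)|\le r\}\bigr)\le r .
\]
If $g$ is $2^j$-Lipschitz on $B(x,r)$, the measure is at least $2^{-M}r$. If $g$ comes from a cut, it is $r$ when $r\ge|h|$. It is $r$ or $r/2$ when $r<|h|$, because $B(x,r)$ then lies in one ball of radius $\rho$. For $\delta_1\le r\le1$, the measure is $r$. So $E_j$ is Ahlfors regular.

To prove (2), let $i<j$ and $z\in E_j$. By \eqref{geom}, $\pi_z$ maps each horizontal segment $I_i\times\{s\}$ of $Q_i$ onto one and the same ball $\Theta=\pi_z(Q_i)$, and it multiplies distances along the segment by $2^{-2j}$. By $(*)$, it maps $\Gamma_i^n$ bijectively onto $\Theta$. Therefore
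\[
(\pi_z)_\sharp(\HH^1|_{\Gamma_i^n})=2^{2j}\LL|_\Theta
\]
for all $n$. Uniform convergence gives the same identity for $E_i$.

To prove (1), fix $i$ and an integer $q\ge1$. From now on we consider only lines with $|\theta|\le2^q$, and steps $n\ge q$. Let $Z_n(a,\theta)$ be the number of points of $\Gamma_i^n$ on the line $(a,\theta)$. All $Z_n$ vanish outside one compact set.

For fixed $\theta$, the function $Z_n(\cdot,\theta)$ is the density of the image of $\LL|_{I_i}$ under $x\mapsto x-\theta f_i^n(x)$. By \eqref{scales}, it is constant on balls of radius $2^n\delta_n$. Step $n$ moves the images by at most $2^q\delta_n$, so it preserves the integral over each of these balls. Hence $Z_n(\cdot,\theta)$ is a nonnegative, integer valued martingale. It is therefore eventually constant almost everywhere. Let $D_n$ be the set of lines for which $Z_{n'+1}\ne Z_{n'}$ for some $n'\ge n$. By Fubini's theorem, the measure of $D_n$ tends to zero.

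Suppose a round with index $i$ begins with step $n$ and treats the segments $B_l\times\{s_l\}$, $l=1,2,\dots$. Let $A_l$ be the set of lines that meet the $l$th of these segments and none of the earlier ones. The sets $A_l$ partition $\{Z_n\ge1\}$.

Let $n'$ be the step devoted to $B_l$, and use the measure preserving coordinates $(x_0,\theta)$, where $x_0=a+\theta s_l$. A line meets the $l'$th segment when $x_0+\theta(s_{l'}-s_l)\in B_{l'}$, and $|s_{l'}-s_l|\le1$. So $A_l$ is a union of products of two balls of radius $\delta_{n'}$. If $x_0\in B_l\setminus U$, the corresponding $\eta$ satisfies $|\eta|\delta_{n'}>1$. Thus $\chi(\eta\theta)=-1$ on half of every ball of slopes of radius $\delta_{n'}$, and by \eqref{change} these lines belong to $D_n$. The lines with $x_0\in U$ have measure at most $2^{q-n'}$. Summing over $l$, we obtain
\[
(\LL\times\LL)(\{Z_n\ge1\})\le2(\LL\times\LL)(D_n)+2^{q+1-n}.
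\]
The right side tends to zero along these rounds.

Finally, suppose a line meets $E_i$ at $(x,f_i(x))$. At height $f_i^n(x)$, its first coordinate is within $2^q\delta_n$ of $x$. So by \eqref{scales} it meets $\Gamma_i^n$ for every $n\ge q$. Hence the lines with $|\theta|\le2^q$ that meet $E_i$ form a null set. As $q$ and $i$ were arbitrary, (1) follows.
\end{proof}

\begin{remark}\label{rem:sharp}
The set $E$ of Theorem \ref{thm:field} is visible from every point of $E\setminus E_1$, so \eqref{problem} fails in $K^2$. Moreover, define $E_z$ as in \S\ref{sec:mutual}, with cones given by balls in the projective line. Then every $z\in E_j$ sees almost all points of $E_1\cup\dots\cup E_{j-1}$, and so
\[
\int_E\HH^1(E_z)\,d\HH^1(z)\ge\frac{M(M-1)}2=\frac12\Bigl(1-\frac1M\Bigr)\HH^1(E)^2 .
\]
The proof of Theorem \ref{thm:mutual} uses only that $\mu$ is finite and that almost every line misses $E$. It applies in $K^2$, with balls in place of dyadic cubes and an affine change of coordinates in place of the similarity. Thus \eqref{half} holds in $K^2$, and $\frac12$ is the best constant there.
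\end{remark}

\section{Open problems}\label{sec:op}

\begin{question}
Does \eqref{problem} hold in $\R^{m+1}$? By Corollary \ref{cor:answer}, this is all that is left of the real problem. Even replacing $\frac12$ in \eqref{half} by a smaller constant for Ahlfors regular sets in $\R^2$ would separate the real case from Theorem \ref{thm:field}.
\end{question}

\begin{question}
In Theorem \ref{thm:field}, the conditions \eqref{psi} imply the corresponding condition for every sum of the pairs $(t^{-k},\beta_k)$, because $\chi$ takes only two values. Over $\R$ or $\mathbb Q_p$, the natural substitutes are approximate conditions, and their errors add up. Does the analogue of \eqref{problem} hold in $\mathbb Q_p^2$?
\end{question}

\begin{question}
Theorem \ref{thm:main} removes the dependence of the problem on $n$. Can the dependence on $m$ be removed as well? That is, would a positive answer in $\R^2$ imply a positive answer in $\R^{m+1}$ for every $m$?
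\end{question}

\end{document}
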